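\documentclass{amsart}

\usepackage{amssymb,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{2^{\aleph_0}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Torsion in the first homology of infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the first homology group of a countable product of one-dimensional Peano continua. Its torsion has exponent at most two. This settles a problem of Bartholdi, Fialkovski and Ivanov: in a free group, the commutator length of an element is bounded in terms of the commutator length of any one of its odd powers. As an application, we produce torsion in the first homology of big mapping class groups of every genus.
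\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Our aim is to find all the torsion in the abelianization of a direct product of free groups, and then to identify this abelianization up to isomorphism. The summand that carries the torsion reappears in the first homology of mapping class groups of infinite-type surfaces.

For a group $G$, we write $H_1(G)=G/[G,G]$ additively and denote the class of $g$ by $[g]$. The {\em commutator length} $\|g\|$ is the least number of commutators whose product is $g$, with $\|g\|=\infty$ if $g\notin[G,G]$. In a product $\Pi=\prod_{n\in\N}G_n$, a sequence $(g_n)$ lies in $[\Pi,\Pi]$ exactly when the numbers $\|g_n\|$ have a finite bound. So we have an exact sequence
\begin{equation}\label{exact}
0\rightarrow K(\Pi)\rightarrow H_1(\Pi)\rightarrow \prod_{n\in\N}H_1(G_n)\rightarrow 0,
\qquad K(\Pi)=\Big(\prod_{n\in\N}[G_n,G_n]\Big)\Big/[\Pi,\Pi].
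\end{equation}
Throughout, $F$ is the free group on two letters $a$ and $b$. The group $K(F^\N)$ bears on the following three subjects.

\subsection{Commutator length of powers}
Duncan and Howie \cite{DH} proved that every element $w\neq1$ of a free group satisfies
\begin{equation}\label{DH}
\|w^m\|\geqslant |m|/2 \quad\text{for all } m\in\Z.
\end{equation}
One might expect $\|w^m\|$ to control $\|w\|$ as well. For squares it does not: Kharlampovich and Myasnikov \cite[Theorem~3]{KM} showed that there are $v_n\in[F,F]$ with
\begin{equation}\label{KM}
\|v_n\|\rightarrow\infty \quad\text{and}\quad \sup_n\|v_n^2\|<\infty.
\end{equation}
Equivalently, $H_1(F^\N)$ has an element of order two. Bartholdi, Fialkovski and Ivanov \cite{BFI} later found an explicit word with $\|w\|=3$ and $\|w^2\|=2$. They posed the corresponding problem for cubes \cite[\S3.3]{BFI}: is there a sequence $(w_n)$ in $[F,F]$ with $\|w_n\|\to\infty$ and $\|w_n^3\|$ bounded? That is, does $H_1(F^\N)$ have $3$-torsion?

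\subsection{Homology of wild spaces}
The group $F^\N$ is the fundamental group of a Peano continuum, namely the product of countably many figure eights. Few wild Peano continua have had their first homology computed. Eda and Kawamura \cite{EK} treated the Hawaiian Earring, and Eda and Fischer \cite{EF} showed that the Griffiths twin cone has first homology $\Z^\N/\bigoplus_\N\Z$. Both calculations rest on the absence of torsion.

There are also general structural results. The group $K(\Pi)$ is always cotorsion, by Barnea and Shelah \cite{BS} (see also \cite{HH}). Conner, Herfort, Kent and Pave\v{s}i\'c \cite{CHKP} split the first homology of a Peano continuum into its \v{C}ech homology and a cotorsion group, provided that the former is torsion-free. These results do not say which cotorsion group occurs.

\subsection{Big mapping class groups}
Let $S$ be a connected orientable surface of infinite type without boundary. We write $G(S)$ for the closure, in the mapping class group $\Map(S)$, of the subgroup of compactly supported mapping classes. If $S$ is the Loch Ness monster, the one-ended surface of infinite genus, then $G(S)=\Map(S)$ \cite{PV}.

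Domat \cite{Domat}, jointly with Dickmann in the one-ended case, proved that $H_1(G(S))$ has a direct summand $\bigoplus_{\cont}\mathbb{Q}$. He asked whether this homology group can contain torsion. Palmer and Wu \cite{PW} found an element of order $10$ in genus two, which comes from a compact subsurface. In genus at least three the compactly supported subgroup is perfect, so that no torsion can arise in this way.

\subsection{Main results}
Our first theorem answers the question of Bartholdi, Fialkovski and Ivanov in the negative, for all odd exponents at once.

\begin{theorem}\label{powers}
There is a function $f:\N\cup\{0\}\to\N$ such that, for every element $w$ of the commutator subgroup of a free group and every $m\geqslant1$,
\begin{itemize}
\item[(1)] $\|w^2\|\leqslant f(\|w^m\|)$;
\item[(2)] $\|w\|\leqslant f(\|w^m\|)$, if $m$ is odd.
\end{itemize}
\end{theorem}

By (\ref{KM}), part (2) fails for every even $m$.

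\begin{theorem}\label{product}
Let $G_1,G_2,\dots$ be locally free groups of cardinality at most $\cont$, infinitely many of which map onto $F$, and put $\Pi=\prod_n G_n$. Then \textup{(\ref{exact})} splits, and
\[K(\Pi)\;\cong\;(\Z/2\Z)^\N\oplus\Big(\Z^\N\big/\textstyle\bigoplus_\N\Z\Big).\]
\end{theorem}

\begin{corollary}\label{curves}
Let $Y_1,Y_2,\dots$ be one-dimensional Peano continua. If infinitely many of them have non-abelian fundamental group, then
\[H_1\Big(\prod_nY_n\Big)\;\cong\;\Big(\prod_nH_1(Y_n)\Big)\oplus(\Z/2\Z)^\N\oplus\Big(\Z^\N\big/\textstyle\bigoplus_\N\Z\Big).\]
Otherwise, $H_1(\prod_nY_n)\cong\prod_nH_1(Y_n)$.
\end{corollary}

\begin{theorem}\label{mcg}
For every $S$ as above, $H_1(G(S))$ has a direct summand isomorphic to $K(F^\N)$, with a projection onto it that annihilates all compactly supported mapping classes. In particular, the abelianization of the mapping class group of the Loch Ness monster has a direct summand $(\Z/2\Z)^\N$.
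\end{theorem}

Our method is the one that Eda and Fischer apply to the twin cone \cite[\S\S3--4]{EF}. Nested infinite products make the group algebraically compact, and counting subwords along geodesics of a tree yields its invariants. (These two devices go back to Higman \cite{Higman} and Brooks \cite{Brooks}.) What the method lacks for products is control of torsion. We obtain this in \S\ref{sec:powers} from the Makanin--Razborov theory of Sela \cite{Sela} and Kharlampovich--Myasnikov \cite{KM98}, and we carry out the calculation in \S\ref{sec:products}.

In \S\ref{sec:mcg} we read words along paths in a projection complex \cite{BBF,BBFS} instead of a tree. The infinite products of Dehn twists used there, and the complexes on which they act, are Domat's. In place of his real-valued quasimorphisms we use maps into $F$, in the spirit of \cite{HS}, because real-valued invariants cannot detect torsion.

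Our function $f$ is not explicit, and the following points remain open.

\begin{question}
(a) Can $f$ be taken to be linear? Is there any $w\in[F,F]$ with $\|w^3\|<\|w\|$ (cf.\ \cite{BFI})?
(b) Does the abelianization of the mapping class group of the Loch Ness monster have odd torsion?
\end{question}

\section{Some algebraic preliminaries}\label{sec:prelim}

We first collect what we need about abelian groups; see \cite{Fuchs} and \cite[\S2]{EF}.

An abelian group $A$ is {\em cotorsion} if it is a direct summand of every abelian group $B\geqslant A$ for which $B/A$ is torsion-free. Groups of finite exponent are cotorsion, and so is the direct sum of two cotorsion groups. In particular, a torsion subgroup of finite exponent splits off.

Call $A$ {\em complete} if, whenever $b_1,b_2,\ldots\in A$ satisfy $(i+1)!\mid b_{i+1}-b_i$ for all $i$, there is a $b\in A$ with $(i+1)!\mid b-b_i$ for all $i$. A complete torsion-free group is algebraically compact, hence cotorsion \cite[Satz~2.2]{DG}. A torsion-free algebraically compact group $A$ is determined up to isomorphism by the dimensions of the following vector spaces \cite[\S40]{Fuchs}:
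\begin{equation}\label{invariants}
\textstyle\bigcap_{k\geqslant1}kA\ \text{ over }\mathbb{Q},\qquad A/pA\ \text{ over }\Z/p\Z\quad(p\text{ prime}).
\end{equation}
By a theorem of Balcerzyk, $\Z^\N/\bigoplus_\N\Z$ is the group for which all these dimensions equal $\cont$ \cite[\S42]{Fuchs}.

Next we recall the description of homomorphisms to free groups. A {\em limit group} is a finitely generated fully residually free group. Limit groups are torsion-free. We consider finite graph of groups decompositions $\Delta$ of a group $L$, with abelian edge groups, in which each vertex is designated as one of the following:
\begin{itemize}
\item a {\em surface vertex}, whose group is the fundamental group of a compact surface, each incident edge group being conjugate into a boundary subgroup;
\item an {\em abelian vertex}, whose group is free abelian;
\item a {\em rigid vertex}, on which there is no condition.
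\end{itemize}
A closed surface group is regarded as a single surface vertex. The {\em modular group} $\Mod(\Delta)\leqslant\mathrm{Aut}(L)$ is generated by
\begin{itemize}
\item the inner automorphisms and the Dehn twists along edges of $\Delta$;
\item the automorphisms of surface vertex groups induced by homeomorphisms that fix the boundary pointwise;
\item the automorphisms of abelian vertex groups that fix the incident edge groups pointwise.
\end{itemize}
An automorphism of one of the last two kinds is extended to $L$ in the standard way, so that it restricts to a conjugation on every other vertex group.

\begin{theorem}[Sela {\cite[\S\S3,\,5,\,7]{Sela}}; see also \cite{BF}]\label{MR}\
\begin{itemize}
\item[(a)] A finitely generated group $G$ has finitely many quotients that are limit groups, such that every homomorphism from $G$ to a free group factors through one of them.
\item[(b)] There is no infinite sequence $L_1\to L_2\to\cdots$ of non-injective epimorphisms between limit groups.
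\item[(c)] Let $L$ be a non-abelian limit group that is not a nontrivial free product. Then $L$ has a decomposition $\Delta$ as above (its JSJ decomposition) and finitely many proper quotients with the following property. For every homomorphism $h$ from $L$ to a free group, there is an $\alpha\in\Mod(\Delta)$ such that $h\circ\alpha$ factors through one of these quotients.
\end{itemize}
\end{theorem}

The rank of the target plays no role here, because the image of $h$ embeds in $F$.

\section{Powers and commutator length}\label{sec:powers}

\begin{proposition}\label{bounded}
Let $G$ be a finitely generated group and let $x\in G$ have finite order in $H_1(G)$. Then the numbers $\|h(x)^2\|$ are bounded, as $h$ ranges over all homomorphisms from $G$ to free groups.
\end{proposition}

Each of these numbers is finite, since the abelianization of a free group is torsion-free. The point is that modular automorphisms, however complicated, change $x^2$ by only boundedly many commutators.

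\begin{lemma}\label{modular}
Let $\Delta$ be a decomposition of $L$ as in \S\ref{sec:prelim} and let $\alpha_1,\alpha_2,\ldots\in\Mod(\Delta)$. Define $\alpha,\delta:L\to L^\N$ by $\alpha(g)=(\alpha_n(g))_n$ and $\delta(g)=(g)_n$. If $\xi\in H_1(L)$ has finite order, then $\alpha_*(2\xi)=\delta_*(2\xi)$ in $H_1(L^\N)$.
\end{lemma}

\begin{proof}
For an abelian vertex group $A$, let $A_0$ consist of the elements having a nonzero multiple in the subgroup generated by the incident edge groups. Then $A/A_0$ is torsion-free. Since $A$ is torsion-free, an automorphism of $A$ that fixes the incident edge groups also fixes $A_0$.

Let $\mathcal V$ be the collection consisting of the rigid vertex groups, the boundary subgroups of the surface vertex groups, and the groups $A_0$. Let $R\leqslant H_1(L)$ be generated by their images.

Fix $V\in\mathcal V$. The automorphisms of $L$ whose restriction to $V$ is conjugation by an element of $L$ form a group, and this group contains every generator of $\Mod(\Delta)$. So there are $g_n\in L$ with $\alpha_n(v)=g_nvg_n^{-1}$ for all $v\in V$. Thus $\alpha(v)$ and $\delta(v)$ are conjugate in $L^\N$. It follows that $\alpha_*$ and $\delta_*$ agree on $R$.

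Every edge group is conjugate into a member of $\mathcal V$. Hence $H_1(L)/R$ is the direct sum of
\begin{itemize}
\item a free abelian group, generated by the stable letters of $\Delta$;
\item the groups $A/A_0$;
\item the groups $H_1(\Sigma)$, where $\Sigma$ is obtained from the surface at a surface vertex by capping off its boundary with disks.
\end{itemize}
The torsion subgroup of $H_1(\Sigma)$ has order at most two. So every torsion element of $H_1(L)/R$ is annihilated by $2$, and $2\xi\in R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Call a finitely generated group {\em bad} if the conclusion fails for one of its elements, and suppose that a bad group exists. By Theorem~\ref{MR}(a), every bad group maps onto a bad limit group. So, by Theorem~\ref{MR}(b), there is a bad limit group $L$ none of whose proper quotients is bad.

Choose $x\in L$ of finite order in $H_1(L)$ and homomorphisms $h_n:L\to F_n$ to free groups with $\|h_n(x)^2\|\to\infty$. Put $h=(h_n):L\to\Pi=\prod_nF_n$. Then
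\begin{equation}\label{nonzero}
2h_*[x]\neq0\quad\text{in }H_1(\Pi),
\end{equation}
and this remains true when we pass to a subsequence.

If $L$ were abelian, it would be free abelian and we would have $x=1$, contrary to (\ref{nonzero}). Suppose that $L=L_1*L_2$ with both factors nontrivial. Since $H_1(L)=H_1(L_1)\oplus H_1(L_2)$, we can write $[x]=[x_1]+[x_2]$ with $x_i\in L_i$ of finite order in $H_1(L_i)$. Each $L_i$ is a proper quotient of $L$, so it is not bad. Applying this to the restrictions $h_n|_{L_i}$ gives $2h_*[x_i]=0$, again contrary to (\ref{nonzero}).

Therefore Theorem~\ref{MR}(c) applies. After passing to a subsequence, we have a single proper quotient $q:L\to L'$, automorphisms $\alpha_n\in\Mod(\Delta)$ and homomorphisms $k_n:L'\to F_n$ with $h_n\circ\alpha_n=k_n\circ q$. Put $k=(k_n):L'\to\Pi$, and let $\widehat h:L^\N\to\Pi$ be the product of the maps $h_n$. In the notation of Lemma~\ref{modular}, we have $\widehat h\circ\delta=h$ and $\widehat h\circ\alpha=k\circ q$. Hence
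\[2h_*[x]=\widehat h_*\delta_*(2[x])=\widehat h_*\alpha_*(2[x])=2k_*[q(x)].\]
The last term is zero, because $q(x)$ has finite order in $H_1(L')$ and $L'$ is not bad. This contradicts (\ref{nonzero}).
\end{proof}

\begin{corollary}\label{exponent}
If $\Pi$ is a countable product of locally free groups, then every element of finite order in $H_1(\Pi)$ has order at most two.
\end{corollary}

\begin{proof}
Suppose that $x\in\Pi$ and $x^m=[y_1,z_1]\cdots[y_g,z_g]$ with $m\geqslant1$. Let $G\leqslant\Pi$ be generated by $x$ and the elements $y_i,z_i$. Then $x$ has finite order in $H_1(G)$, and every coordinate projection maps $G$ onto a free group. By Proposition~\ref{bounded}, the coordinates of $x^2$ have bounded commutator length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Suppose that (1) admits no bound for some value $g$ of $\|w^m\|$. Then there are nontrivial elements $w_n$ of free groups $F_n$ and exponents $m_n\geqslant1$ with $\|w_n^{m_n}\|=g$ and $\|w_n^2\|\to\infty$. By (\ref{DH}) we have $m_n\leqslant2g$, so we may assume that all $m_n$ equal some $m$. The class $\xi$ of $(w_n)$ in $H_1(\prod_nF_n)$ then satisfies $m\xi=0$ and $2\xi\neq0$, contradicting Corollary~\ref{exponent}.

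In the same way, a failure of (2) yields a class $\xi\neq0$ with $m\xi=0$ for an odd $m$. This also contradicts Corollary~\ref{exponent}.
\end{proof}

\begin{remark}
For fixed $m$ and $g$, the inequalities of Theorem~\ref{powers} are first-order sentences. So if a group is elementarily equivalent to a free group, then the torsion in its abelianization is annihilated by $2$.
\end{remark}

\section{Products of locally free groups}\label{sec:products}

We begin with completeness, which holds for arbitrary factors. It follows from \cite{BS}, but the direct argument is short.

\begin{lemma}\label{complete}
For every product $\Pi=\prod_{n\in\N}G_n$, the group $K(\Pi)$ is complete.
\end{lemma}

\begin{proof}
Suppose that $b_{i+1}-b_i=(i+1)!\,[a_i]$ for all $i$, where $a_i\in\prod_n[G_n,G_n]$. Changing finitely many coordinates of $a_i$ within the groups $[G_n,G_n]$ does not change $[a_i]$. So we may assume that $a_i(n)=1$ for $n<i$. Put $x_i(n)=1$ for $i>n$ and, by downward induction on $i$,
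\[x_i(n)=a_i(n)\,x_{i+1}(n)^{i+2}\quad\text{for }i\leqslant n.\]
Then $x_i=a_ix_{i+1}^{i+2}$ for all $i$. For $b=b_1+2[x_1]$, induction on $i$ gives $b-b_i=(i+1)!\,[x_i]$.
\end{proof}

The next lemma supplies lower bounds for the invariants. Fix a family $\mathcal A$ of $\cont$ infinite subsets of $\N$, any two of which have finite intersection. For $w=(w_n)\in F^\N$ and $A\in\mathcal A$, let $w^A$ be the sequence that equals $w_n$ for $n\in A$ and $1$ elsewhere. Given distinct $A_1,\dots,A_s\in\mathcal A$ and integers $m_i$, the $n$-th coordinate of
\begin{equation}\label{combination}
(w^{A_1})^{m_1}\cdots(w^{A_s})^{m_s}
\end{equation}
is $w_n^{m_1}$ for all but finitely many $n\in A_1$.

\begin{lemma}\label{large}
Let $T$ be the torsion subgroup of $K=K(F^\N)$ and put $K_0=K/T$. Then $T$ has dimension at least $\cont$ over $\Z/2\Z$, and the spaces \textup{(\ref{invariants})} for $K_0$ all have dimension at least $\cont$.
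\end{lemma}

\begin{proof}
By Corollary~\ref{exponent}, $2T=0$. Let $v=(v_n)$ be as in (\ref{KM}). The classes $[v^A]$ lie in $T$. They are independent over $\Z/2\Z$, because for $w=v$ and $m_1=1$ the coordinates of (\ref{combination}) have unbounded commutator length.

Next, let $d_n=[a,b]^{n!}$. For each $k$, all but finitely many coordinates of $d^A$ are $k$-th powers of elements of $[F,F]$. So $[d^A]\in\bigcap_kkK$. These classes are linearly independent modulo $T$. Indeed, a relation with $m_1\neq0$ would make $\|[a,b]^{2m_1n!}\|$ bounded for $n\in A_1$, contrary to (\ref{DH}).

It remains to consider $K_0/pK_0$. For a reduced word $u\in F$ and $j\geqslant1$, let $\kappa_j(u)$ be the number of occurrences of $ab^ja$ in $u$, minus the number of occurrences of its inverse. This defines $\kappa=(\kappa_j):F\to\bigoplus_\N\Z$ with $\kappa(u^{-1})=-\kappa(u)$.

Each such occurrence consists of a maximal block of letters $b^{\pm1}$ together with its two neighbors. So, if a reduced word is cut in two, at most one occurrence is destroyed. Any $u,u'\in F$ can be written as $u=u_0t$ and $u'=t^{-1}u_1$ with $u_0t$, $t^{-1}u_1$ and $u_0u_1$ reduced. Therefore $\kappa(uu')-\kappa(u)-\kappa(u')$ has at most three nonzero entries.

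Let $V$ be the group of all sequences in $\bigoplus_\N\Z$, modulo those sequences whose terms have a bounded number of nonzero entries. By the preceding paragraph, $(u_n)\mapsto(\kappa(u_n))$ is a homomorphism $F^\N\to V$. As $V$ is abelian and torsion-free, it induces homomorphisms $K_0\to V$ and $K_0/pK_0\to V/pV$. Consider the reduced words
\[w_n=ab\,ab^2\cdots ab^n\,a\,b^{-n(n+1)/2}\,a^{-(n+1)}\in[F,F].\]
We have $\kappa_j(w_n)=1$ for $j\leqslant n$ and $\kappa_j(w_n)=0$ for $j>n$. If $p\nmid m_1$, then the image of (\ref{combination}) in $V$ is represented by a sequence whose $n$-th term has $n$ entries prime to $p$, for all large $n\in A_1$. Such an element does not lie in $pV$. Hence the classes $[w^A]$ are independent in $K_0/pK_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
By Corollary~\ref{exponent}, the torsion subgroup $T$ of $K(\Pi)$ is a vector space over $\Z/2\Z$. So $K(\Pi)=T\oplus K_0$ with $K_0$ torsion-free. By Lemma~\ref{complete}, the summand $K_0$ is complete, and hence algebraically compact.

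An epimorphism onto a free group splits, so $F^\N$ is a retract of $\Pi$ by coordinatewise maps. Thus $K(F^\N)$ is a direct summand of $K(\Pi)$. By Lemma~\ref{large}, the dimension of $T$ and the dimensions (\ref{invariants}) of $K_0$ are at least $\cont$. They are equal to $\cont$, because $|\Pi|\leqslant\cont$. Therefore $T\cong(\Z/2\Z)^\N$ and $K_0\cong\Z^\N/\bigoplus_\N\Z$.

In particular, $K(\Pi)$ is cotorsion. Each $H_1(G_n)$ is a direct limit of free abelian groups, so $\prod_nH_1(G_n)$ is torsion-free and (\ref{exact}) splits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
We have $\pi_1(\prod_nY_n)=\prod_n\pi_1(Y_n)$, and each factor has cardinality at most $\cont$. The group $\pi_1(Y_n)$ is locally free and embeds in an inverse limit of free groups \cite{CF}. If it is non-abelian, then its image in one of these free groups is non-abelian, so it maps onto $F$. The first assertion now follows from Theorem~\ref{product}. If almost all factors are abelian, then the kernel in (\ref{exact}) is zero.
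\end{proof}

\section{Big mapping class groups}\label{sec:mcg}

Assume for now that $S$ has at least two ends, and put $G=G(S)$. Curves are essential simple closed curves, taken up to isotopy, and $T_c$ denotes the Dehn twist about $c$.

Let $\gamma$ be a curve that separates the ends of $S$, and let $\mathbf Y$ be its $G$-orbit. Distinct members of $\mathbf Y$ intersect, and their annular projection distances satisfy the projection axioms \cite[Lemmas~3.8 and~4.1]{Domat}. By \cite[Theorem~4.1]{BBFS}, these distances can be changed by a bounded amount to $G$-invariant distances $d_Y(X,Z)$, for $X,Z\in\mathbf Y\setminus\{Y\}$, that satisfy the strong projection axioms with some constant $\theta$. In particular:
\begin{itemize}
\item each $d_Y$ is symmetric, satisfies the triangle inequality, and has $d_Y(X,X)\leqslant\theta$;
\item for given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$;
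\item as for annular projections, $d_Y(X,T_Y^kX)-|k|$ is bounded independently of $k$.
\end{itemize}

For $M>2\theta$, let $P(X,Z)$ be the finite set of all $Y\neq X,Z$ with $d_Y(X,Z)>M$. It carries a $G$-invariant linear order, which is reversed when $X$ and $Z$ are exchanged. We extend the order by declaring $X$ least and $Z$ greatest. The following facts are Lemma~2.2, Proposition~2.3, Lemma~2.4 and Lemma~3.6 of \cite{BBFS}.
\begin{itemize}
\item[(P1)] For distinct $Y,Y'\in P(X,Z)$, each of the conditions $d_Y(X,Y')>\theta$ and $d_Y(Y',Z)\leqslant\theta$ is equivalent to $Y<Y'$.
\item[(P2)] If $Y'<Y<Y''$ in $P(X,Z)\cup\{X,Z\}$, then $d_Y(Y',Y'')=d_Y(X,Z)$.
\item[(P3)] If consecutive terms of $Y_0,\dots,Y_{l+1}$ are distinct and $d_{Y_i}(Y_{i-1},Y_{i+1})>M$ for $1\leqslant i\leqslant l$, then $Y_1,\dots,Y_l$ belong to $P(Y_0,Y_{l+1})$, in this order.
\item[(P4)] For any $X,X',Z$, the sequence $P(X,Z)$ consists of an initial segment of $P(X,X')$, followed by at most two terms, followed by a terminal segment of $P(X',Z)$.
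\end{itemize}

These sequences behave enough like geodesics in a tree for us to read words along them.

\begin{lemma}\label{reading}
Let $\gamma$ be as above, let $\beta$ be a curve that intersects $\gamma$ essentially, and let $U$ be a compact neighborhood of $\gamma\cup\beta$. There are a homomorphism $\rho:F\to G$, with image generated by mapping classes supported in $U$, and a function $r:G\to F$ with the following properties:
\begin{itemize}
\item[(i)] $r(g)$ depends only on $g(\gamma)$, and $r(\rho(w))=w$ for all $w\in F$.
\item[(ii)] For all $g,h\in G$, there are $u_1,u_2,u_3\in F$ and words $e_1,e_2,e_3$ of length at most $6$ such that
\[r(g)=u_1e_1u_2^{-1},\qquad r(h)=u_2e_2u_3^{-1},\qquad r(gh)=u_1e_3u_3^{-1}.\]
\end{itemize}
\end{lemma}

\begin{proof}
The curves $c_j=T_\beta^j(\gamma)$, for $0\leqslant j\leqslant6$, are distinct members of $\mathbf Y$ and can be realized in $U$. Write $T_j=T_{c_j}$. Choose $M>2\theta$ larger than all the numbers $d_Y(c_i,c_j)$. Choose $D$ such that
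\[\big|\,d_{c_j}(c_i,T_j^kc_{i'})-|k|\,\big|\leqslant D\quad\text{for all }k\in\Z\text{ and all }i,i'\neq j.\]
Fix an integer $N>M+2D$ and define
\[\rho(a)=T_1^{N}T_2^{2N}T_3^{3N},\qquad \rho(b)=T_4^{4N}T_5^{5N}T_6^{6N}.\]

Say that a term $Y$ of $P(X,Z)$ has {\em type} $j$ if $|d_Y(X,Z)-jN|<N/2$. We assign a letter to $Y$ according to the types of its predecessor, of itself, and of its successor in $P(X,Z)$:
\[(1,2,3)\mapsto a,\qquad(3,2,1)\mapsto a^{-1},\qquad(4,5,6)\mapsto b,\qquad(6,5,4)\mapsto b^{-1}.\]
In all other cases, including those where a neighbor or a type is missing, we assign $1$. Let $r(X,Z)\in F$ be the product of these letters, taken in order. This function is $G$-invariant and satisfies $r(Z,X)=r(X,Z)^{-1}$. Put $r(g)=r(\gamma,g(\gamma))$.

(i) The first assertion is clear, and so is the second for $w=1$. Let $w\neq1$ be reduced, and write out $\rho(w)=T_{j_1}^{k_1}\cdots T_{j_l}^{k_l}$ with three factors for each letter. Then $|k_i|=j_iN$, and consecutive indices $j_i$ are distinct. Put $j_0=j_{l+1}=0$ and
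\[g_i=T_{j_1}^{k_1}\cdots T_{j_{i-1}}^{k_{i-1}},\qquad Y_0=\gamma,\qquad Y_i=g_i(c_{j_i})\quad(1\leqslant i\leqslant l+1).\]
Then $Y_{l+1}=\rho(w)(\gamma)$. For $1\leqslant i\leqslant l$, we have
\[(Y_{i-1},Y_i,Y_{i+1})=g_i\big(c_{j_{i-1}},\,c_{j_i},\,T_{j_i}^{k_i}c_{j_{i+1}}\big).\]
So $d_{Y_i}(Y_{i-1},Y_{i+1})$ is within $D$ of $j_iN$, and in particular it exceeds $M$. By (P3) and (P2), the curves $Y_1,\dots,Y_l$ occur in $P(Y_0,Y_{l+1})$ in this order, with types $j_1,\dots,j_l$.

There are no other terms. Such a term $Y$ would lie between some $Y_i$ and $Y_{i+1}$, giving $d_Y(Y_i,Y_{i+1})>M$ by (P2). This is impossible, since $(Y_i,Y_{i+1})$ is the translate $g_{i+1}(c_{j_i},c_{j_{i+1}})$. Hence the middle term of each triple receives the corresponding letter of $w$, and all other terms receive $1$.

(ii) Put $X_1=\gamma$, $X_2=g(\gamma)$ and $X_3=gh(\gamma)$. For $\{i,j,k\}=\{1,2,3\}$, let $\lambda_i$ be the longest common initial segment of $P(X_i,X_j)$ and $P(X_i,X_k)$. By (P4), the segments $\lambda_i$ and $\lambda_j$ together cover all but at most two terms of $P(X_i,X_j)$.

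They have at most one term in common. For suppose that $Y<Y'$ in $P(X_i,X_j)$ belong to both. Then $Y<Y'$ also holds in $P(X_i,X_k)$ and in $P(X_k,X_j)$. By (P1), the first gives $d_Y(Y',X_k)\leqslant\theta$ and the second gives $d_Y(X_k,Y')>\theta$, a contradiction.

If a term $Y$ of $\lambda_i$ has a successor $Y'$ in $\lambda_i$, then (P2) gives
\[d_Y(X_i,X_j)=d_Y(X_i,Y')=d_Y(X_i,X_k).\]
So all terms of $\lambda_i$ but the last two receive the same letter in $P(X_i,X_j)$ as in $P(X_i,X_k)$. Let $u_i$ be the product of these letters. At most six terms of $P(X_i,X_j)$ contribute to neither $u_i$ nor $u_j$, and no term contributes to both. Therefore $r(X_i,X_j)=u_ie\,u_j^{-1}$ for a word $e$ of length at most $6$. Finally, $r(X_2,X_3)=r(h)$ by invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mcg}]
Put $K=K(F^\N)$. Let $B\leqslant H_1(F^\N)$ be the image of the group of sequences of bounded word length, and put $Q=H_1(F^\N)/B$. A bounded sequence in $[F,F]$ takes only finitely many values, so it has bounded commutator length. Hence $B\cap K=0$, and we may regard $K$ as a subgroup of $Q$. By (\ref{exact}), the quotient $Q/K$ is the group of sequences in $\Z^2$ modulo the bounded ones, which is torsion-free. Since $K$ is cotorsion by Theorem~\ref{product}, there is a retraction $\pi:Q\to K$.

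Suppose first that $S$ has at least two ends. Then $S$ is exhausted by finite-type subsurfaces $S_1\subseteq S_2\subseteq\cdots$ whose boundary curves are essential and separate the ends, such that every component of $S_{i+1}\setminus S_i$ has complexity at least $6$ \cite[\S3.1]{Domat}. Let $\gamma_n$ be a boundary curve of $S_{2n}$. In the interior of $S_{2n+1}\setminus S_{2n-1}$, choose a curve $\beta_n$ that intersects $\gamma_n$ essentially and a compact neighborhood $U_n$ of $\gamma_n\cup\beta_n$. Let $\rho_n$ and $r_n$ be given by Lemma~\ref{reading}.

The sets $U_n$ are disjoint and leave every compact set. So we have a homomorphism
\[\rho:F^\N\to G,\qquad\rho((w_n))=\prod_n\rho_n(w_n).\]
Define $R:G\to Q$ by $R(g)=[(r_n(g))_n]+B$. This is a homomorphism: by Lemma~\ref{reading}(ii), the discrepancy $R(gh)-R(g)-R(h)$ is represented by a sequence of words of length at most $18$.

Since $\rho((w_n))(\gamma_n)=\rho_n(w_n)(\gamma_n)$, Lemma~\ref{reading}(i) shows that $R\circ\rho$ is the quotient map $F^\N\to Q$. Consequently, the composition
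\[K\xrightarrow{\ \rho_*\ }H_1(G)\xrightarrow{\ R_*\ }Q\xrightarrow{\ \pi\ }K\]
is the identity. A compactly supported mapping class $g$ fixes $\gamma_n$ for all large $n$. Then $r_n(g)=1$ for all large $n$, so that $R(g)=0$.

If $S$ has one end, then it is the Loch Ness monster. Let $S'$ be obtained from $S$ by removing a point. Then $G(S')=\Map(S')$ \cite{PV}. The forgetful map $\Map(S')\to\Map(S)$ is onto, and its kernel consists of the point-pushing maps \cite[Appendix]{Domat}. This kernel is generated by pushes along simple loops. These are products of Dehn twists, and so are compactly supported. Thus the homomorphism $R$ constructed for $S'$ factors through $\Map(S)$, and the identity of $K$ factors through $H_1(\Map(S))$. The compactly supported classes of $S$ lift to compactly supported classes of $S'$, so they are again annihilated.

The last assertion of the theorem follows from Theorem~\ref{product}.
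\end{proof}

\begin{remark}
The curves $c_j$ are separating, so the image of $\rho$ acts trivially on the homology of the surface. The same proof therefore exhibits $K(F^\N)$ as a direct summand in the abelianization of the subgroup of $G(S)$ that acts trivially on $H_1(S)$.
\end{remark}

\end{document}
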